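\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Full subgraphs away from the Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a graph of density $p$, a subgraph on $m$ vertices is \emph{full} if none of its degrees is below $p(m-1)$. Let $f(n,p)$ be the order of the largest full subgraph that can be guaranteed in a graph with $n$ vertices and density $p$. Falgas-Ravry, Markstr\"om and Verstra\"ete proved that $f(n,p)=\Omega(n^{2/3})$ for fixed $p$, and asked for the true order of magnitude. We show that the exponent $\frac23$ is correct only at the Tur\'an densities $\frac12,\frac23,\frac34,\dots$. Indeed, every graph far from all Tur\'an graphs has a full subgraph on $\Omega(n^{3/4})$ vertices, and this is best possible. For fixed $p<\frac12$ we prove $f(n,p)=\Omega(n^{10/13})$. We also prove $f(n,p)=O(n^{7/9})$ for every fixed $p>\frac12$ and for a dense set of $p<\frac12$. For sparse graphs we determine the order of magnitude:
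\[ f(n,p)=\Theta\Bigl(\min\bigl\{p^{1/2}n,\ (pn^4\log n)^{1/5}\bigr\}\Bigr)\qquad\text{for } n^{-2/3}\le p\le n^{-1/4-\eta}. \]
Finally, for $K_r$-free graphs of any fixed non-Tur\'an density, we show that the exponent is $\frac45$.
\end{abstract}

\section{Introduction}

\subsection{Full subgraphs}

Let $G$ be a graph with $n$ vertices and $p\binom n2$ edges. A set of $m$ vertices induces a \emph{full subgraph} if each of them has at least $p(m-1)$ neighbours in the set. Write $f(G)$ for the largest order of a full subgraph, and $f(n,p)$ for the minimum of $f(G)$ over all such graphs $G$. We always assume that $p\binom n2$ is an integer, so a fixed density $p$ is rational.

The study of this function began with Erd\H{o}s, \L uczak and Spencer~\cite{ELS}, who placed $f(n,\frac12)$ between $\Omega(n^{1/2})$ and $O(n^{2/3}(\log n)^{1/3})$. Falgas-Ravry, Markstr\"om and Verstra\"ete~\cite{FMV} raised the lower bound to $\frac14(1-p)^{2/3}n^{2/3}-1$ for $n^{-2/3}<p<1-n^{-1/7}$. They observed that this is within a logarithmic factor of the truth at the \emph{Tur\'an densities} $\frac12,\frac23,\frac34,\dots$, and their first open problem asks for the order of $f(n,p)$ for each fixed $p$. We show that at every other density the exponent is larger, and we confine it to a short interval.

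\begin{theorem}\label{main}
Fix a rational $p\in(0,1)$ that is not a Tur\'an density.
\begin{enumerate}[{\rm (i)}]
\item If $p>\frac12$, then $f(n,p)=\Omega(n^{3/4})$ and $f(n,p)=O(n^{7/9})$.
\item If $p<\frac12$, then $f(n,p)=\Omega(n^{10/13})$ and $f(n,p)=O(n^{4/5}(\log n)^{1/5})$. If in addition the denominator of $p$ is a prime power, then $f(n,p)=O(n^{7/9})$.
\end{enumerate}
\end{theorem}

For example, the exponent of $f(n,\frac13)$ lies between $0.769$ and $0.778$. We do not determine the exact exponent at any fixed non-Tur\'an density. The next three theorems give three settings in which we do find it.

\subsection{Sparse graphs}

The order of $f(n,p)$ for $p=p(n)$ is also asked for in~\cite{FMV}, where it is shown that $|f(n,p)-p^{1/2}n|\le1$ for $p\le n^{-2/3}$. We answer this question for $p$ almost as large as $n^{-1/4}$.

\begin{theorem}\label{sparse}
Fix $\eta>0$. If $n^{-2/3}\le p\le n^{-1/4-\eta}$, then
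\[ f(n,p)=\Theta\Bigl(\min\bigl\{p^{1/2}n,\ (pn^4\log n)^{1/5}\bigr\}\Bigr). \]
\end{theorem}

Theorem~\ref{below} gives a lower bound for the densities between this range and $\frac12$.

\subsection{Stability}

An $n$-vertex graph is \emph{$\eps$-far from Tur\'an} if at least $\eps n^2$ pairs must be changed to turn it into a balanced complete multipartite graph. The empty graph and the complete graph count as such graphs.

\begin{theorem}\label{stability}
For every $\eps>0$ there is $c>0$ such that every $n$-vertex graph $G$ that is $\eps$-far from Tur\'an has $f(G)\ge cn^{3/4}$. Conversely, for infinitely many $n$ there is an $n$-vertex graph $G$ that is $\frac1{20}$-far from Tur\'an and has $f(G)\le 8n^{3/4}$.
\end{theorem}

A graph of fixed non-Tur\'an density is far from Tur\'an, so this gives the lower bound in Theorem~\ref{main}(i).

\subsection{Forbidden subgraphs}

Falgas-Ravry, Markstr\"om and Verstra\"ete also suggested minimising $f(G)$ over graphs with bounded clique number or bounded chromatic number.

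\begin{theorem}\label{hereditary}
For every graph $F$ and every $\eps>0$ there is $c>0$ such that every $n$-vertex graph $G$ that is $\eps$-far from Tur\'an and has no induced copy of $F$ satisfies $f(G)\ge cn^{4/5}$. Conversely, for fixed $r\ge2$ and $0<p<1-\frac1r$ there are $r$-colourable $n$-vertex graphs $G$ of density $p$ with $f(G)=O(n^{4/5}(\log n)^{1/5})$.
\end{theorem}

Thus at every non-Tur\'an density below $1-\frac1r$, the answer for both $K_{r+1}$-free graphs and $r$-colourable graphs is $n^{4/5}$, up to a factor $O((\log n)^{1/5})$.

\subsection{Discrepancy and full subgraphs}

For $X\subseteq V(G)$ put $\delta(X)=e(X)-p\binom{|X|}2$. The \emph{positive discrepancy} is $\disc^+(G)=\max_X\delta(X)$, and it is shown in~\cite{FMV} that $f(G)\ge(2\disc^+(G))^{1/2}$.

Much has since been learnt about $\disc^+$, beginning with the work of R\"aty, Sudakov and Tomon~\cite{RST}. Janzer, Tomon and Yip~\cite{JTY} proved that $\disc^+(G)=\Omega(n^{4/3})$ at fixed densities below $\frac12$. For graphs far from Tur\'an, Xu and Zhou~\cite{XZ} and Yip~\cite{Yip} proved that $\disc^+(G)=\Omega(n^{5/4})$, following~\cite{JMTZ,JTY}. Both bounds are sharp. They give full subgraphs of order only $n^{2/3}$ and $n^{5/8}$, and so do not improve on~\cite{FMV}.

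Our starting point is that $f(G)\le m$ says much more than $\disc^+(G)\le m^2$. After a small fraction of the vertices is deleted, the discrepancy of \emph{every} set is at most its weight, for a weighting whose average is $O(m^3/n^2)$ (Lemma~\ref{weights}). This constraint is effective only on sets of size about $m$, and gives no strong bound on the eigenvalues of $G$. Nevertheless, we deduce that the centred adjacency matrix is close to a semidefinite matrix in entrywise $\ell_2$, $\ell_3$ and $\ell_4$ norms (Proposition~\ref{approx}). These three norms lead to the exponents $\frac45$, $\frac{10}{13}$ and $\frac34$ respectively.

Several ingredients have earlier sources. Lemma~\ref{twoscale} is a two-scale version of a variational argument in~\cite{JTY}. The third moment inequality in Section~\ref{sec:third} is a form of the Krein condition, which underlies the eigenvalue bounds in~\cite{Balla,Ihringer,RST}. The use of Hadamard powers to show that a spectrum is concentrated comes from~\cite{JMTZ}; see also~\cite{XZ}. As in~\cite{ELS,FMV}, our constructions plant a small dense piece in a slightly sparser graph.

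\subsection{Notation}

Throughout, $G$ has vertex set $V$, order $n$, density $p\in(0,1)$ and adjacency matrix $A$, and $n$ is large. For disjoint $X,Y\subseteq V$ put $\delta(X,Y)=e(X,Y)-p|X||Y|$. Let $J$ be the all-one matrix, and let
\[ M=p(J-I)-A. \]
We use two properties of $M$ repeatedly. First, all entries are at most $p$, so $v^TMv\le p\|v\|_1^2$ for $v\ge0$. Second, if $v\in[0,1]^V$ and $X$ contains each vertex $x$ independently with probability $v_x$, then
\begin{equation}\label{round}
-v^TMv=2\,\E\,\delta(X).
\end{equation}

Vectors indexed by a subset of $V$ are extended by zeros. We write $\|v\|$ for the Euclidean norm, $|v|$ for the coordinatewise absolute value, $\|\cdot\|_F$ for the Frobenius norm and $\circ$ for the entrywise product. By Schur's theorem, $X\preceq Y$ and $Z\succeq0$ imply $X\circ Z\preceq Y\circ Z$. For a sum $Z$ of independent indicator variables we use Bernstein's inequality,
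\[ \mathbb P(Z\ge\E Z+a)\le\exp\bigl(-a^2/(2\operatorname{Var}Z+\tfrac23a)\bigr). \]

In Sections~\ref{sec:remove}--\ref{sec:stab}, $m$ is a real number with $f(G)\le m$, and $\theta=m/n$.

\section{Removing a few full subgraphs}\label{sec:remove}

Deleting from $X$ a vertex with fewer than $p(|X|-1)$ neighbours in $X$ increases $\delta(X)$. So, as noted in~\cite{FMV}, a non-empty set maximising $\delta$ is full. Hence
\begin{equation}\label{disc}
\delta(X)\le m^2/2\qquad\text{for all }X\subseteq V.
\end{equation}
This forces $G$ to be nearly regular; a similar lemma appears in~\cite{XZ}.

\begin{lemma}\label{degrees}
If $m\le\frac12p^{1/2}n$, then $\sum_x|d(x)-p(n-1)|\le4p^{1/2}mn$.
\end{lemma}

\begin{proof}
Let $2D$ be the sum, and let $Y$ be the set of vertices of degree above $p(n-1)$. Then $\one_Y^TM\one=-D$ and $\one^TM\one=0$. Put $a=m/(p^{1/2}n)\le\frac12$ and $v=(1-a)\one+a\one_Y$. By \eqref{round} and \eqref{disc},
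\[ m^2\ge-v^TMv\ge2a(1-a)D-a^2pn^2\ge aD-m^2. \qedhere\]
\end{proof}

The following lemma is the only other place where we use the definition of a full subgraph in our lower bounds.

\begin{lemma}\label{weights}
Let $2\theta\le\beta<1$. There are a set $W\subseteq V$ with $|W|\ge(1-\beta)n$ and a vector $w\in[0,\infty)^W$ such that
\[ \one_W^TM\one_W\le m^2,\qquad \|w\|_1\le2\theta m^2/\beta, \]
and for every $L>0$,
\begin{equation}\label{copos}
v^TMv+2L\,w\cdot v\ge0\qquad\text{for all }v\in[0,L]^W.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\lfloor\beta/\theta\rfloor\ge\beta/(2\theta)$. Choose disjoint, possibly empty, sets $X_1,\dots,X_k$ maximising $\sum_i\delta(X_i)$. Each non-empty $X_i$ is full, so their union $Z$ has at most $km\le\beta n$ vertices. Put $W=V\setminus Z$ and $w_x=-\delta(\{x\},Z)/k$.

Adding a set $S\subseteq W$ to $X_i$ cannot increase the sum, so $\delta(S)+\delta(S,X_i)\le0$. Averaging over $i$ gives $\delta(S)\le\sum_{x\in S}w_x$. Taking $S$ to be a single vertex shows that $w\ge0$. By \eqref{round} we obtain \eqref{copos} for $L=1$, and the general case follows by scaling.

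Finally, $0=\delta(V)=\delta(W)+\delta(Z)-k\|w\|_1$. By \eqref{disc}, this gives both $k\|w\|_1\le m^2$ and $\one_W^TM\one_W=-2\delta(W)\le2\delta(Z)\le m^2$.
\end{proof}

\section{Sparse graphs: the lower bound in Theorem~\ref{sparse}}

We take a random set of about $m$ vertices, and add a second set that is biased exponentially towards vertices with many neighbours in the first.

\begin{proof}[Proof of the lower bound in Theorem~\ref{sparse}]
Let $\kappa>0$ satisfy $\kappa^2=\min\{\eta/2,2^{-21}\}$, and let $c>0$ be small in terms of $\kappa$. Suppose that
\[ f(G)\le m:=c\min\{p^{1/2}n,\ (pn^4\log n)^{1/5}\}. \]
Note that $cn^{2/3}\le m\le n^{3/4}$. Apply Lemma~\ref{weights} with $\beta=\frac1{100}$. Let $G'$ be the subgraph induced by the vertices of $W$ whose degree in $G$ is at most $2pn$. By Lemma~\ref{degrees}, the vertices of degree above $2pn$ meet at most $8cpn^2$ edges. The other vertices outside $W$ meet at most $pn^2/50$ edges. Thus $e(G')\ge pn^2/4$.

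Put $a=\min\{1,\kappa(\log n/(pm))^{1/2}\}$, so that $a^2pm\le\kappa^2\log n$. Let $\xi_x$, $x\in W$, be independent indicator variables of mean $\theta$. For $y\in W$ define
\[ h_y=\theta\prod_{x:\ xy\in E(G')}\bigl(1+a(\xi_x-\theta)\bigr), \]
where an empty product is $1$. Then $h_y\ge0$ and $\E h_y=\theta$. The covariance $\Cov(\xi_x,h_y)$ equals $a\theta^2(1-\theta)$ if $xy\in E(G')$, and is zero otherwise. If $x$ and $y$ have $c_{xy}\le2pn$ common neighbours in $G'$, then
\[ 0\le\Cov(h_x,h_y)=\theta^2\bigl((1+a^2\theta(1-\theta))^{c_{xy}}-1\bigr)\le a^2\theta^3c_{xy}\,n^{2\kappa^2}. \]
Also $\sum_{x,y}c_{xy}\le n(2pn)^2$. Since $M$ has zero diagonal and entries at most $p$, the vector $v=\xi+h$ satisfies
\begin{align*}
\E\,v^TMv&\le4\theta^2m^2-4e(G')(1-p)(1-\theta)a\theta^2+4a^2p^3m^3n^{2\kappa^2}\\
&\le4\theta^2m^2-\tfrac14apm^2.
\end{align*}
In the last step we used $ap^2m\,n^{2\kappa^2}\le(p^3m\log n)^{1/2}n^{\eta}=o(1)$.

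To apply \eqref{copos} we must truncate $h$. Expanding the power gives $\E(1+a(\xi_x-\theta))^{20}\le1+2^{20}a^2\theta$. Hence
\[ \E h_y^{20}\le\theta^{20}\exp(2^{21}a^2pm)\le n^{-4}. \]
Let $v'\in[0,2]^W$ have coordinates $\xi_y+\min\{h_y,1\}$. Either $v'=v$, or $\|h\|_\infty>1$ and
\[ |v^TMv-v'^TMv'|\le2\|v\|_1\|v-v'\|_1\le4n^2\|h\|_\infty^{20}. \]
So the truncation changes the expectation by $O(1/n)$. By \eqref{copos} with $L=2$,
\[ -\E\,v^TMv\le8\theta\|w\|_1+o(1)=O(\theta^2m^2). \]
Comparing the two estimates, we get $m^2\ge c_0apn^2$ for an absolute constant $c_0>0$. If $a=1$, this says $m\ge(c_0p)^{1/2}n$. Otherwise it says $m^5\ge c_0^2\kappa^2pn^4\log n$. Both are false when $c$ is small.
\end{proof}

\section{A semidefinite approximation}

In this section we assume that
\[ 0<\beta\le\tfrac12,\qquad m\ge n^{2/3},\qquad \theta\le\min\{\tfrac\beta2,\tfrac1{16}\}, \]
and we put
\[ s=\frac{270\,m^3}{\beta^2n^2}\ge1,\qquad \tau=\frac s\theta. \]
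Implicit constants in this section are absolute. We first pass from non-negative vectors to signed vectors, consisting of a sparse part $g$ and a spread part $h$.

\begin{lemma}\label{twoscale}
There is a set $U\subseteq V$ with $|U|\ge(1-2\beta)n$ such that, for all $g\in[-1,1]^U$ and $h\in[-\theta,\theta]^U$,
\[ (g+h)^TM(g+h)\ge-s\|g\|_1-p\|g\|_1^2-\tau\|h\|^2. \]
\end{lemma}

\begin{proof}
Take $W$ and $w$ from Lemma~\ref{weights}. Let $\varphi(t)=t^2/\theta$ for $|t|\le\theta$, and $\varphi(t)=2|t|-\theta$ otherwise. This function is $2$-Lipschitz and satisfies $\varphi(t+u)\le\varphi(t)+\varphi'(t)u+u^2/\theta$. Choose $y\in[0,3]^W$ minimising
\[ \Phi(y)=y^TMy+6\,w\cdot y+\frac s6\sum_{x\in W}\varphi(y_x-3\theta), \]
and let $U=\{x\in W:|y_x-3\theta|\le\theta\}$. By \eqref{copos}, the first two terms of $\Phi$ have non-negative sum. Therefore
\[ \frac{s\theta}6\,|W\setminus U|\le\Phi(y)\le\Phi(3\theta\one_W)\le9\theta^2m^2+18\theta\|w\|_1\le\frac{45\theta^2m^2}\beta. \]
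By the choice of $s$, this gives $|W\setminus U|\le\beta n$.

Now let $g$ and $h$ be as in the statement. Let $\xi$ take each of the values $1$ and $-1$ with probability $\theta/2$, and the value $0$ otherwise. Put
\[ z=(|\xi|-\theta)|g|+\xi(g+h). \]
The vector $z$ is supported on $U$ and has coordinates in $[-2\theta,2+\theta]$. So $y+z\in[0,3]^W$. The variables $|\xi|-\theta$ and $\xi$ have mean zero and are uncorrelated. Hence $\E z=0$ and
\[ \E\,z^TMz=\theta(1-\theta)|g|^TM|g|+\theta(g+h)^TM(g+h)\le\theta p\|g\|_1^2+\theta(g+h)^TM(g+h). \]
For any real $t$ we also have
\[ \E\,\varphi(t+z_x)\le\E\,\varphi(t+\xi h_x)+2\,\E|z_x-\xi h_x|\le\varphi(t)+h_x^2+6\theta|g_x|. \]
By the minimality of $\Phi(y)$,
\[ 0\le\E\,\Phi(y+z)-\Phi(y)\le\theta p\|g\|_1^2+\theta(g+h)^TM(g+h)+\tfrac s6\|h\|^2+s\theta\|g\|_1. \]
Dividing by $\theta$ completes the proof.
\end{proof}

From now on, whenever the set $U$ is in use, matrices are restricted to $U\times U$.

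\begin{proposition}\label{approx}
With $U$ as in Lemma~\ref{twoscale}, we can write $M=P+E$, where $P\succeq0$ and every $x\in U$ satisfies
\begin{align}
\sum_{y\in U}E_{xy}^2&=O(s^2/\theta),\label{ell2}\\
\sum_{y\in U}|E_{xy}|^\ell&=O\bigl(s^\ell+(1+ps)^{\ell/2-1}s^2/\theta\bigr)\qquad\text{for }\ell=3,4.\label{ell34}
\end{align}
\end{proposition}

\begin{proof}
Taking $g=0$ in Lemma~\ref{twoscale} and scaling $h$ shows that $M+\tau I\succeq0$. So we may define
\[ P=M(M+2\tau I)^{-1}M\succeq0,\qquad E=M-P. \]
Fix $x\in U$, let $e_x$ be the corresponding unit vector, and put $z=(M+2\tau I)^{-1}Me_x$. Then
\begin{equation}\label{ident}
Mz=Pe_x,\qquad Ee_x=2\tau z,\qquad z^TMz=P_{xx}-2\tau\|z\|^2,\qquad \tau\|z\|^2\le P_{xx}.
\end{equation}

We claim that for every $S\subseteq U$ and every real $t$ with $\|tz\|_\infty\le1$,
\begin{equation}\label{test}
2t\sum_{y\in S}P_{xy}\le t^2P_{xx}+2s|S|+2p\Bigl(|S|+\frac{t^2P_{xx}}s\Bigr)^2.
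\end{equation}
To see this, write $tz=z'+z''$, where $z'$ retains the coordinates of absolute value at most $\theta$ and $z''$ retains the others. Then
\[ s\|z''\|_1\le\tau\|z''\|^2\le t^2P_{xx}. \]
Apply Lemma~\ref{twoscale} with $g=(\one_S-z'')/2$ and $h=-z'/2$, and multiply by $4$. For $v=\one_S-tz$ this gives
\[ v^TMv\ge-2s|S|-p\Bigl(|S|+\frac{t^2P_{xx}}s\Bigr)^2-2\tau t^2\|z\|^2. \]
On the other hand, by \eqref{ident},
\[ v^TMv\le p|S|^2-2t\sum_{y\in S}P_{xy}+t^2P_{xx}-2\tau t^2\|z\|^2. \]
The last terms cancel, and \eqref{test} follows.

If $P_{xx}>0$, take $S=\{x\}$ and $t=(s/P_{xx})^{1/2}$. This is allowed, since $\|tz\|^2\le s/\tau=\theta$. We obtain $2(sP_{xx})^{1/2}\le3s+8\le11s$. Thus $P_{xx}\le31s$ for every $x$. By \eqref{ident},
\[ \|Ee_x\|^2=4\tau^2\|z\|^2\le124\,s\tau, \]
which is \eqref{ell2}.

Since $P\succeq0$, all entries of $P$ have absolute value at most $31s$, and all entries of $E$ have absolute value at most $32s$. Hence $\|z\|_\infty\le16\theta$. Put $b=\min\{s/p,(16\theta)^{-2}\}\ge1$. If $|S|\le b$, we may take $t=\pm|S|^{1/2}$ in \eqref{test}. As $p|S|\le s$, the right side is then $O(s|S|)$, and so
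\[ \Bigl|\sum_{y\in S}P_{xy}\Bigr|=O\bigl(s|S|^{1/2}\bigr)\qquad\text{whenever }|S|\le b. \]
Among the $j$ entries of row $x$ of $P$ that are largest in absolute value, at least half have the same sign. So the $j$th largest absolute value is $O(s/\min\{j,b\}^{1/2})$.

The entries of $E$ and $-P$ differ by at most $1$. Therefore, for an absolute constant $C$, the $j$th largest absolute value in row $x$ of $E$ is at most
\[ C(sj^{-1/2}+u),\qquad\text{where } u=1+(ps)^{1/2}+s\theta. \]
The entries exceeding $2Cu$ in absolute value contribute $O(s^\ell\sum_jj^{-\ell/2})=O(s^\ell)$ to the sum in \eqref{ell34}. By \eqref{ell2}, the others contribute $O(u^{\ell-2}s^2/\theta)$. Since $(s\theta)^{\ell-2}s^2/\theta\le s^\ell$, this proves \eqref{ell34}.
\end{proof}

\section{Third moments: the lower bound in Theorem~\ref{main}(ii)}\label{sec:third}

We prove the following more general bound. The two terms in the minimum agree at $p=n^{-1/4}$.

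\begin{theorem}\label{below}
Fix $\eta>0$. If $n^{-1/3}\le p\le\frac12-\eta$, then
\[ f(n,p)=\Omega\Bigl(\min\bigl\{(pn^4)^{1/5},\ (pn^{10})^{1/13}\bigr\}\Bigr). \]
\end{theorem}

\begin{proof}
Suppose that $f(G)\le m$, where $m$ is $c$ times the minimum above and $c$ is small in terms of $\eta$. Then $m\ge n^{2/3}$ and $m=o(p^{1/2}n)$. Apply Proposition~\ref{approx} with $\beta=\eta/5$.

By Lemma~\ref{degrees}, at most $(2\beta+o(1))pn^2$ edges meet $V\setminus U$. So $U$ spans at least $(1-\eta)p\binom n2$ edges, and at most $(1-p)\binom n2$ non-edges. The entries of $M$ are $-(1-p)$ on edges and $p$ on non-edges. Therefore
\[ \sum_{x,y\in U}M_{xy}^3\le2\binom n2p(1-p)\bigl(p^2-(1-\eta)(1-p)^2\bigr)\le-\frac\eta3\,pn^2, \]
while $\sum|M_{xy}|^3\le2pn^2$.

By Schur's theorem,
\[ \sum_{x,y\in U}(M_{xy}-E_{xy})^3=\one^T(P\circ P\circ P)\one\ge0. \]
Expanding the cube and applying H\"older's inequality, we conclude that $\sum|E_{xy}|^3=\Omega_\eta(pn^2)$. Now \eqref{ell34} gives
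\begin{equation}\label{three}
pn=O_\eta\bigl(s^3+s^2/\theta+p^{1/2}s^{5/2}/\theta\bigr).
\end{equation}
Since $s=O_\eta(m^3/n^2)$, one of the following holds:
\[ m^9=\Omega_\eta(pn^7),\qquad m^5=\Omega_\eta(pn^4),\qquad m^{13}=\Omega_\eta(pn^{10}). \]
The definition of $m$ gives $m^5\le c^5pn^4$ and $m^{13}\le c^{13}pn^{10}$. Multiplying these gives $m^9\le c^9pn^7$. So all three alternatives fail when $c$ is small.
\end{proof}

\section{Stability: the lower bounds in Theorems~\ref{stability} and~\ref{hereditary}}\label{sec:stab}

If either bound fails, then there is a sequence of graphs $G$, all $\eps$-far from Tur\'an, for which $m=\max\{f(G),n^{2/3}\}$ is $o(n^{3/4})$ or $o(n^{4/5})$ respectively. Apply Proposition~\ref{approx} with $\beta$ tending to zero sufficiently slowly. Then $N=|U|$ is $n-o(n)$. On $U\times U$ define
\[ B=J-A,\qquad K=P+(1-p)J\succeq0,\qquad D=B-K=E+pI. \]
In both cases \eqref{ell2} gives
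\begin{equation}\label{close}
\|D\|_F^2=O(\beta^{-4}m^5/n^2)=o(N^2).
\end{equation}

We say that the sequence has \emph{low rank} if for every $\gamma>0$ there is $d$ such that, for all large $n$, the matrix $B$ is within Frobenius distance $\gamma N$ of a matrix of rank at most $d$. By the next lemma, it suffices to show that our sequences have low rank.

\begin{lemma}\label{turan}
A sequence as above cannot have low rank.
\end{lemma}

\begin{proof}
Suppose that it does. We use the following facts from~\cite[Chapter~11]{Lovasz}. After passing to a subsequence, the complements of the graphs $G[U]$ converge to a graphon $\cW$. Their induced subgraph densities converge to those of $\cW$. For each $i$, the $i$th largest and $i$th smallest eigenvalues of $B/N$ converge to those of $\cW$. We may also assume that $p$ converges. Its limit lies in $(0,1)$, as $G$ is far from empty and far from complete.

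By \eqref{close}, the operator $\cW$ is positive semidefinite. By the low rank property, all but an arbitrarily small part of $\|B\|_F^2/N^2$ is carried by boundedly many eigenvalues. As $B$ is a $0$--$1$ matrix, $\|B\|_F^2/N^2$ tends to $\int\cW$. Hence $\int\cW^2\ge\int\cW$, and so $\cW$ takes only the values $0$ and $1$, almost everywhere.

Given $x_1,x_2,x_3\in(0,1)$, let $I_1,I_2,I_3$ be short intervals of equal length centred at these points. The $3\times3$ matrix of averages of $\cW$ over the squares $I_i\times I_j$ is positive semidefinite, with diagonal entries at most $1$. For almost every triple, its off-diagonal entries tend to $\cW(x_i,x_j)$ as the intervals shrink. Testing with the vector $(1,-1,1)$ rules out $\cW(x_1,x_2)=\cW(x_2,x_3)=1$ and $\cW(x_1,x_3)=0$.

Thus the complement of $G$ has $o(n^3)$ induced three-vertex paths. By the induced removal lemma~\cite{AFKS}, we can destroy all of them by changing $o(n^2)$ pairs, and this makes $G$ complete multipartite. By Lemma~\ref{degrees}, all but $o(n)$ vertices then lie in parts of size $(1-p)n+o(n)$. So $G$ is within $o(n^2)$ changes of a Tur\'an graph, a contradiction.
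\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{hereditary}]
Fix $\gamma>0$. By a theorem of R\"odl~\cite{Rodl}, every graph with no induced $F$ has a set containing an $\Omega_{F,\gamma}(1)$ fraction of its vertices whose density is at most $\gamma$ or at least $1-\gamma$. Applying this repeatedly, we partition $U$ into a set $S_0$ of size at most $\gamma N$ and boundedly many such sets $S_1,\dots,S_d$, each of linear size.

For $i\ge1$, let $\Pi_i$ be the orthogonal projection onto the vectors that are supported on $S_i$ and have sum zero. Then $\|\Pi_iB\Pi_i\|_F\le\gamma^{1/2}|S_i|+o(N)$. By \eqref{close}, the same holds with $K$ in place of $B$. Writing $K=YY^T$, we get
\[ \|\Pi_iK\|_F^2=\operatorname{tr}(Y^T\Pi_iY\,Y^TY)\le\|\Pi_iK\Pi_i\|_F\|K\|_F\le\gamma^{1/2}|S_i|N+o(N^2). \]
It follows that $\sum_i\|\Pi_iB\|_F^2\le(\gamma^{1/2}+o(1))N^2$.

Replace each row of $B$ in $S_i$, for $i\ge1$, by the average of these rows, and replace the rows in $S_0$ by zero. The result has rank at most $d$, and its squared distance from $B$ is at most $(\gamma^{1/2}+\gamma+o(1))N^2$. So the sequence has low rank, contrary to Lemma~\ref{turan}.
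\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{stability}]
Now $m=o(n^{3/4})$. So $s^2/\theta=o(n^{3/4})$ and $s^4+s^3/\theta=o(n)$, and Proposition~\ref{approx} gives
\[ \max_x\sum_yD_{xy}^2=o(N^{3/4}),\qquad\sum_{x,y}D_{xy}^4=o(N^2). \]
Since $B\circ B=B$, the matrix $R=K\circ K-K$ equals $(J-2B)\circ D+D\circ D$. The first summand has Frobenius norm $o(N^{7/8})$. The second has row sums $o(N^{3/4})$ and Frobenius norm $o(N)$. Hence
\begin{equation}\label{R}
\|R\|_F=o(N)\qquad\text{and}\qquad K\circ K\preceq K+N^{7/8}I.
\end{equation}

Write $K=\sum_i\lambda_i\phi_i\phi_i^T$, where $\lambda_1\ge\lambda_2\ge\dots\ge0$ are the eigenvalues of $K/N$, and the $\phi_i$ are orthonormal with respect to the uniform probability measure on $U$. We write $\E$ for the average over $U$, and pad all sequences with zeros. Every row of $K$ has squared norm at most $2N$. So
\begin{equation}\label{rows}
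\sum_i\lambda_i^2\phi_i(x)^2\le2\ \text{ for all }x,\qquad\sum_i\lambda_i^2\le2,\qquad\lambda_i^2\le2/i.
\end{equation}
For a set $\cI$ of indices, put $K_\cI=\sum_{i\in\cI}\lambda_i\phi_i\phi_i^T$ and $\mu(\cI)=\sum_{i\in\cI}\lambda_i^2$. Let $\mu_d=\sum_{i>d}\lambda_i^2$. By \eqref{close} and Lemma~\ref{turan}, it is enough to prove that
\begin{equation}\label{goal}
\lim_{d\to\infty}\limsup_{n\to\infty}\mu_d=0.
\end{equation}

We first derive an inequality for the $j$th Hadamard power of $K_\cI$. For a multiset $\alpha$ of $j$ elements of $\cI$, let $\lambda_\alpha$ and $\phi_\alpha$ be the corresponding products, and let $c_\alpha$ be the number of orderings of $\alpha$. Then $K_\cI^{\circ j}=\sum_\alpha c_\alpha\lambda_\alpha\phi_\alpha\phi_\alpha^T$. Let $\nu_1\ge\nu_2\ge\dots$ be the eigenvalues of $K_\cI^{\circ j}/N$. They are also the eigenvalues of the Gram matrix of the functions $(c_\alpha\lambda_\alpha)^{1/2}\phi_\alpha$. Let $a_1\ge a_2\ge\dots$ list the numbers $\lambda_\alpha$. Apply von Neumann's trace inequality to this Gram matrix and $\operatorname{diag}(\lambda_\alpha)$, and then use Jensen's inequality. This gives
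\begin{equation}\label{vn}
\sum_ka_k\nu_k\ge\sum_\alpha c_\alpha\lambda_\alpha^2\,\E\phi_\alpha^2=\E\Bigl(\sum_{i\in\cI}\lambda_i^2\phi_i^2\Bigr)^j\ge\mu(\cI)^j.
\end{equation}

\medskip\noindent\emph{Step 1: $\mu_{N^c}=o(1)$ for every fixed $c>0$.}
Take $j=2$ and $\cI=\{i:i>d\}$. By \eqref{rows}, $a_1\le2/d$ and $\|a\|\le2$. We have $K_\cI\circ K_\cI\preceq K\circ K=K+R$. So the Hoffman--Wielandt inequality and \eqref{R} give $\nu_k\le\lambda_k+r_k$ for a sequence $r$ with $\|r\|=o(1)$. Split the sum in \eqref{vn} at $k=d^{3/2}$ and apply the Cauchy--Schwarz inequality to each part. We obtain
\[ \mu_d^2\le\frac2d\bigl(2d^{3/2}\bigr)^{1/2}+2\bigl(\mu_{d^{3/2}}\bigr)^{1/2}+o(1). \]
Thus $\mu_{N^{3c/2}}=o(1)$ implies $\mu_{N^c}=o(1)$. Since $\mu_N=0$, the claim follows after finitely many steps.

\medskip\noindent\emph{Step 2: the remaining eigenvalues.}
Fix integers $j\ge2$ and $d\ge1$. Put $c=1/(20j)$ and $\cI=\{i>d:\lambda_i\ge N^{-c}\}$. By Step 1,
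\[ \mu_d\le\mu(\cI)+\mu_{N^c}+N^{-c}=\mu(\cI)+o(1). \]
By \eqref{rows}, $|\cI|\le2N^{2c}$, and the diagonal entries of $K_\cI$ are at most $2N^c$. So \eqref{R} gives, for every $\rho\ge N^{7/8}$,
\[ K_\cI\circ(K+\rho I)\preceq K\circ K+2N^c\rho I\preceq K+3N^c\rho I. \]
By induction, $K_\cI^{\circ j}\preceq K+(3N^c)^jN^{7/8}I$. Hence $\nu_k\le\lambda_k+O_j(N^{cj-1/8})$. At most $|\cI|^j=O_j(N^{2cj})$ of the $\nu_k$ are non-zero, so
\[ \|\nu\|\le\sqrt2+O_j(N^{2cj-1/8})\le2. \]

Write $\mu=\mu(\cI)$. Separating the multisets that have a repeated element from those that do not, we find
\[ \|a\|^2\le\frac{\mu^j}{j!}+\mu^{j-2}\sum_{i\in\cI}\lambda_i^4\le\frac{\mu^j}{j!}+\frac{2^j}d. \]
By \eqref{vn} and the Cauchy--Schwarz inequality, $\mu^{2j}\le4\mu^j/j!+2^{j+2}/d$. Therefore
\[ \mu\le\max\bigl\{(8/j!)^{1/j},\ (2^{j+3}/d)^{1/(2j)}\bigr\}. \]
Letting first $n$, then $d$, and then $j$ tend to infinity proves \eqref{goal}.
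\end{proof}

\section{Constructions: proofs of the upper bounds}

In each construction a small set $T$ raises the density of the graph. We then bound a full subgraph by summing the degrees of some of its vertices outside $T$.

\subsection{Random multipartite graphs}

The next proposition gives the upper bounds in Theorems~\ref{sparse} and~\ref{hereditary}, and the first upper bound in Theorem~\ref{main}(ii).

\begin{proposition}
Fix $r\ge2$ and $\eta>0$. If $n^{-2/3}\le p\le1-\frac1r-\eta$, then there is an $r$-colourable $n$-vertex graph $G$ of density $p$ with
\[ f(G)=O\bigl(\min\{p^{1/2}n,\ (pn^4\log n)^{1/5}\}\bigr). \]
\end{proposition}

\begin{proof}
Let $t=\lceil(pn^4\log n)^{1/5}\rceil\ge n^{2/3}$. If $t\ge p^{1/2}n$, then $p=o(1)$. In this case we place all the edges inside a complete bipartite graph on $O(p^{1/2}n)$ vertices, and leave the other vertices isolated.

Otherwise put $\zeta=\eta t^2/(2n^2)\le p/2$. Split the vertices into $r$ classes as equally as possible, and let $T$ be a set of $t$ vertices divided as equally as possible among them. Join vertices in different classes independently with probability $(p-\zeta)r/(r-1)$. With high probability, the number of edges falls short of $p\binom n2$ by $(\frac14+o(1))\eta t^2$, while $T$ contains at least $\eta t^2/3$ non-edges between classes. Add some of these to obtain a graph $G$ of density $p$.

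Let $S$ be a set of size $k\ge Ct$, where $C=C(r,\eta)$ is large. Choose a class containing at least $k/r$ vertices of $S$, and let $X$ be the set of those that are not in $T$. Then $|X|\ge k/(2r)$. The number $e(X,S\setminus X)$ is not affected by the added edges, and is binomial with mean at most $(p-\zeta)|X|k$. If $S$ is full, then it is at least $p|X|(k-1)\ge(p-\zeta/2)|X|k$. By Bernstein's inequality, this has probability at most
\[ \exp\bigl(-\zeta^2k^2/(16rp)\bigr)\le n^{-2k}. \]
A union bound shows that with high probability no such $S$ is full.
\end{proof}

\subsection{Unbiased bases: the upper bound in Theorem~\ref{stability}}

We use the same source of examples as de Caen~\cite{deCaen}. Let $\sigma$ be a large power of $2$. There are $\sigma^2/2$ orthonormal bases of $\mathbb R^{\sigma^2}$ such that vectors from different bases have inner product $\pm1/\sigma$ (see~\cite{CCKS}). Call a basis together with its negative a \emph{block}. Let $H$ be the graph on all $n=\sigma^4$ of these vectors in which two vectors are adjacent if their inner product is $-1/\sigma$.

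Let $\Gamma$ be the Gram matrix, and let $J'$ and $\Gamma'$ be the block-diagonal parts of $J$ and $\Gamma$. The adjacency matrix of $H$ is
\[ A_H=\tfrac12(J-J')-\tfrac\sigma2(\Gamma-\Gamma'). \]
Here $2\sigma^{-2}J\preceq J'\preceq2\sigma^2I$ and $0\preceq\Gamma'\preceq2I$. The restriction of $\Gamma$ to any $k$ blocks has operator norm $2k$. Let $T$ be a union of $\sigma$ blocks, so that $|T|=2\sigma^3$, and put $p_0=\frac12-\sigma^{-2}$. Then $H$ is $p_0n$-regular, and
\begin{equation}\label{mub}
A_H\preceq p_0J+\sigma I,\qquad A_H[T]\succeq p_0J-2\sigma^2I.
\end{equation}

Form $G$ from $H$ by making $T$ a clique and deleting each edge between $T$ and its complement independently with probability $1/(2\sigma)$. We add at least $\sigma^6-\sigma^3$ edges, and with high probability we delete at most $(\frac12+o(1))\sigma^6$. So $G$ has density $p\ge p_0+\frac12\sigma^{-2}$. Since $A_H-\frac12J$ has operator norm $o(n)$, every set $X$ spans $\frac14|X|^2+o(n^2)$ edges of $G$. It follows that $G$ is $\frac1{20}$-far from Tur\'an.

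A binomial variable $Z$ satisfies $\E e^{-Z}\le e^{-\E Z/2}$, and so $\mathbb P(Z\le\frac12\E Z-u)\le e^{-u}$. Put $a=1-1/(4\sigma)$. By a union bound, we may assume that
\[ e_G(X,Y)\le a\,e_H(X,Y)+\sigma(|X|+|Y|)\qquad\text{for all }X\subseteq V\setminus T,\ Y\subseteq T. \]

Let $S$ be full in $G$, and put $X=S\setminus T$, $Y=S\cap T$ and $v=\one_X+\frac a2\one_Y$. Summing degrees over $X$ and using \eqref{mub}, we get
\begin{align*}
p|X|(|S|-1)&\le2e_H(X)+a\,e_H(X,Y)+\sigma|S|\\
&=v^TA_Hv-\tfrac{a^2}4\one_Y^TA_H\one_Y+\sigma|S|\\
&\le p_0|X|^2+p_0a|X||Y|+\tfrac12\sigma^2|Y|+2\sigma|S|.
\end{align*}
Hence
\[ \frac{|X||S|}{2\sigma^2}+\frac{p_0|X||Y|}{4\sigma}\le3\sigma|S|+\frac{\sigma^2|Y|}2. \]
As $p_0\ge\frac13$, this forces $|X|\le6\sigma^3$. Thus $f(G)\le8\sigma^3=8n^{3/4}$. \qed

\subsection{Quadratic forms: the bound $O(n^{7/9})$ in Theorem~\ref{main}}

Call an $n$-vertex graph $H$ \emph{$(p_0,\lambda)$-flat} if
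\[ A_H\preceq p_0J+\lambda I\qquad\text{and}\qquad 2e(H)\ge p_0n^2-\lambda n. \]
By averaging, such a graph has a $(p_0,\lambda+1)$-flat induced subgraph of every smaller order. Call $p$ \emph{good} if for every $n$ there is a $(p_0,O(n^{1/3}))$-flat graph on $n$ vertices with $p_0=p+O(n^{-1/3})$. The next two lemmas complete the proof of Theorem~\ref{main}.

\begin{lemma}\label{good}
A rational $p\in(0,1)$ is good if its denominator is a prime power, or if $p>\frac12$.
\end{lemma}

The graphs below are modelled on the strongly regular graphs arising from Denniston's maximal arcs~\cite{Denniston} and their analogues in odd characteristic~\cite{DHJP}. We give up strong regularity, and reach more densities by mixing quadratic forms of both types.

\begin{proof}
Suppose first that $p=j/r$, where $r$ is a prime power, and let $q$ be a large power of $r$.

\medskip\noindent\emph{The forms.}
We need binary quadratic forms $Q_t$ over $\F_q$ that depend $\F_r$-linearly on $t\in\F_r^2$ and are non-degenerate for $t\ne0$. Of the $r+1$ lines through the origin in $\F_r^2$, exactly $j$ should give anisotropic forms.

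For $z\in\F_q^*$, let $\omega(z)$ be the quadratic character of $z$ if $r$ is odd, and let $\omega(z)=(-1)^{\Tr_{q/2}(1/z)}$ if $r$ is even. Weil's bound (see~\cite{LN,MM}) gives
\[ \sum_{u\in\F_q\setminus\F_r}\ \prod_{c\in C}\omega(c+u)=O_r(q^{1/2})\qquad\text{for every non-empty }C\subseteq\F_r. \]
So every sign pattern $(\omega(c+u))_{c\in\F_r}$ occurs for some $u\in\F_q\setminus\F_r$. Choose $u$ whose pattern has exactly $j$ minus signs, and $u'$ whose pattern has none. Put
\[ Q_t(b)=\begin{cases}(t_1+t_2u)b_1^2-(t_1+t_2u')b_2^2&\text{if $r$ is odd},\\ (t_1+t_2u)(b_1^2+b_1b_2)+t_2b_2^2&\text{if $r$ is even}.\end{cases} \]
Then $Q_{(1,0)}$ is isotropic, and $Q_{(c,1)}$ is anisotropic exactly when $\omega(c+u)=-1$, as required. For $t\neq0$, put $\epsilon_t=1$ if $Q_t$ is isotropic and $\epsilon_t=-1$ otherwise.

\medskip\noindent\emph{The connection set.}
Let $L_1,\dots,L_j\subseteq\F_r^2$ be the lines orthogonal to the $j$ anisotropic directions, and let $L_0$ be another line through the origin. Choose $Z_0=-Z_0\subseteq L_0$ of size $j$, and put
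\[ Z=Z_0\cup\bigcup_{i=1}^j(L_i\setminus\{0\}). \]
Then $Z=-Z$ and $|Z|=jr$. Fix a non-trivial additive character $\psi_0$ of $\F_r$, and write $\one_Z(z)=\sum_t\hat Z(t)\psi_0(t\cdot z)$. The coefficients are real, and $\hat Z(0)=p$.

Let $t\ne0$. If $\epsilon_t=1$, the $j$ punctured lines contribute $-j$ to $r^2\hat Z(t)$, and $Z_0$ contributes at most $j$. If $\epsilon_t=-1$, the punctured lines contribute $r-j$. In this case the character sums to zero on $L_0$, so $Z_0$ contributes at least $-(r-j)$. Thus
\begin{equation}\label{signs}
\epsilon_t\hat Z(t)\le0\qquad\text{for all }t\ne0.
\end{equation}

Let $H$ be the Cayley graph on $\F_q\times\F_q^2$ whose connection set consists of the pairs $(a,b)$ with $a\ne0$ and
\[ \bigl(\Tr_{q/r}(Q_{(1,0)}(b)/a),\ \Tr_{q/r}(Q_{(0,1)}(b)/a)\bigr)\in Z. \]
This set is symmetric, since $Z=-Z$.

\medskip\noindent\emph{The eigenvalues.}
Let $\psi(z)=\psi_0(\Tr_{q/r}z)$. The eigenvalue of $H$ at $(a^*,b^*)\in\F_q\times\F_q^2$ is $\sum_t\hat Z(t)\Sigma_t$, where
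\[ \Sigma_t=\sum_{a\ne0}\sum_b\psi\bigl(Q_t(b)/a-a^*a-b^*\cdot b\bigr). \]
We have $\Sigma_0=q^3-q^2$ if $(a^*,b^*)=0$, and $\Sigma_0\le0$ otherwise. For $t\ne0$, non-degeneracy provides $b_0$, independent of $a$ and $b$, such that
\[ Q_t(b)/a-b^*\cdot b=Q_t(b-ab_0)/a-aQ_t(b_0). \]
The Gauss sum $\sum_b\psi(Q_t(b)/a)$ equals $\epsilon_tq$ for every $a\ne0$. So $\Sigma_t$ is either $\epsilon_tq(q-1)$ or $-\epsilon_tq$. By \eqref{signs}, $\hat Z(t)\Sigma_t\le q$.

Hence $H$ is regular of degree $p_0q^3$ with $p_0=p+O(1/q)$, and all its other eigenvalues are at most $r^2q$. So $H$ is $(p_0,r^2q)$-flat. Taking the least $q$ with $q^3\ge n$ and passing to an induced subgraph, we see that $p$ is good.

\medskip\noindent\emph{Densities above one half.}
Write $1/(1-p)=a/b>2$ with $a,b\in\mathbb N$. By the prime number theorem in arithmetic progressions, there are primes $r_1\equiv1$ and $r_2\equiv-1\pmod a$ whose ratio is as close to $1$ as we like. Then $j=b(r_1+r_2)/a$ is an integer smaller than both. The densities $p_i=1-j/r_i$ are good, and
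\[ \frac1{1-p_1}+\frac1{1-p_2}=\frac1{1-p}. \]

For $i=1,2$, take a $(1-\rho_i,O(n^{1/3}))$-flat graph on $n$ vertices with $\rho_i=1-p_i+O(n^{-1/3})$. Define $\rho$ by $1/\rho=1/\rho_1+1/\rho_2$. Pass to flat induced subgraphs $H_i$ of orders $n_i=n\rho/\rho_i+O(1)$, where $n_1+n_2=n$. Let $H$ be obtained by joining $H_1$ completely to $H_2$.

The matrix $J-A_H$ is block-diagonal, and $\rho_1x^2+\rho_2y^2\ge\rho(x+y)^2$ for all real $x,y$. Hence $J-A_H\succeq\rho J-O(n^{1/3})I$. Also
\[ n^2-2e(H)\le\rho_1n_1^2+\rho_2n_2^2+O(n^{4/3})=\rho n^2+O(n^{4/3}). \]
So $H$ is $(1-\rho,O(n^{1/3}))$-flat, and $p$ is good.
\end{proof}

\begin{lemma}
If $p$ is good, then $f(n,p)=O(n^{7/9})$.
\end{lemma}

\begin{proof}
Put $t=\lceil n^{7/9}\rceil$, $c=p(1-p)/10$, $\zeta=ct^2/n^2$ and $\zeta'=ct/n$. Let $T$ be a set of $t$ vertices, and place a $(p_0,O(n^{1/3}))$-flat graph with $p_0=p+O(n^{-1/3})$ on the other $n-t$ vertices.

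Choose $\iota\in\{0,1\}$ and $0\le\gamma=O(n^{-1/3})$ with $(1-\gamma)p_0+\gamma\iota=p-\zeta$. Independently with probability $\gamma$, reset each pair outside $T$ to be an edge if $\iota=1$, or a non-edge if $\iota=0$. The expected adjacency matrix on $V\setminus T$ is then at most $(p-\zeta)J+O(n^{1/3})I$ in the semidefinite order. Join each vertex of $T$ to each vertex outside $T$ independently with probability $p-\zeta'$.

With high probability, the number of edges still needed to reach density $p$ is $(p+3c+o(1))t^2/2$, because $n^{4/3}=o(t^2)$. Place this many edges inside $T$, and call the result $G$.

There are at most $n^{2k}$ pairs $X\subseteq V\setminus T$, $Y\subseteq T$ with $|X|=k\ge t$. By Bernstein's inequality and a union bound, we may assume that all of them satisfy
\begin{align*}
2e(X)&\le(p-\zeta)k^2+O\bigl(n^{1/3}k+(\gamma k^3\log n)^{1/2}\bigr)\le(p-\zeta/2)k^2+O(n^{1/3}k),\\
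e(X,Y)&\le(p-\zeta')k|Y|+O\bigl(k(|Y|\log n)^{1/2}+k\log n\bigr)\le pk|Y|+O(n^{1/3}k).
\end{align*}
In the first line we used $\gamma\log n=o(\zeta^2t)$. In the second we used the AM--GM inequality and $(\log n)/\zeta'=o(n^{1/3})$.

If $X\cup Y$ is full, then $2e(X)+e(X,Y)\ge pk(k+|Y|-1)$. It follows that $\zeta k=O(n^{1/3})$, that is, $k=O(n^{7/9})$. So every full subgraph of $G$ has $O(n^{7/9})$ vertices.
\end{proof}

\section{Concluding remarks}

$\bullet$ \textbf{Fixed densities below one half.} The gap between $\frac{10}{13}$ and $\frac79$ comes entirely from the last term in \eqref{three}. That term accounts for entries of $E$ of size up to about $s^{1/2}$. Without it, the proof of Theorem~\ref{below} would give $f(n,p)=\Omega(n^{7/9})$. In the other direction, Lemma~\ref{good} does not cover densities such as $\frac4{15}$.

\begin{problem}
Is $f(n,p)=\Theta(n^{7/9})$ for every fixed $p<\frac12$?
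\end{problem}

\noindent$\bullet$ \textbf{Fixed densities above one half.} The graphs showing that Theorem~\ref{stability} is sharp have density tending to $\frac12$. We know of no example with exponent below $\frac79$ at a fixed non-Tur\'an density. This leads to a spectral question.

\begin{problem}
Let $p>\frac12$ be a non-Tur\'an density. Must every regular $n$-vertex graph of density $p+o(1)$ have second eigenvalue $\Omega(n^{1/3})$?
\end{problem}

\noindent$\bullet$ \textbf{Logarithmic factors.} Theorem~\ref{sparse} shows that in sparse graphs the factor $(\log n)^{1/5}$ in the random construction is necessary. We do not know whether it is also necessary in Theorem~\ref{hereditary}.

\end{document}
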